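\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fk}{\mathbf{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Spin Verlinde formulas from one curve]{The spin decomposition of the Verlinde formula from the trace of one curve operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a modular category has an invertible object of even order $d$ and twist $-1$, its TQFT modules split according to spin structures modulo $d$. Blanchet established this splitting and obtained the ranks of the summands by a surgery computation. We give a short proof of his theorem in full generality. The ranks are Fourier coefficients of a character. Each value of this character is the trace of an operator supported on one non-separating curve, and the orthogonality of the $S$-matrix computes that trace. The spin refinement of the $SU(N)$ Verlinde formula follows, as does the cohomological variant.
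\end{abstract}

\maketitle\setcounter{section}{-1}
\section{Introduction}

The Verlinde number $\mathcal V_G(K,g)$ of a simply connected simple group $G$ counts conformal blocks of level $K$ on a curve of genus $g$ \cite{Ver}. In topology it appears as the rank of the module which the TQFT of a modular category attaches to a surface \cite{Tu,BK}. Invertible objects of the category act on this module, and so cut the Verlinde number into smaller integers.

Blanchet \cite[Theorem 3.3]{Bl} determined these integers for every modular category with an invertible object of even order $d$ and twist $-1$. The summands are then labelled by spin structures modulo $d$. The purpose of this paper is to prove his theorem, which is Theorem \ref{main} below, by a shorter route.

We first state what it says in type A. For a factorization $d=ln$ and $a,b\in\Z/d$, set
\begin{equation}\label{eps}
\epsilon_l(a,b)=\begin{cases}
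1&\text{if $l$ is even and $a\equiv b\equiv0\bmod n$,}\\[2pt]
\frac12(-1)^{\frac{2a}{n}\frac{2b}{n}}&\text{if $l$ is odd and $a\equiv b\equiv0\bmod \frac n2$,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $\Gamma_{N,K}$ be the set of integer sequences $K\geq\lambda_1\geq\dots\geq\lambda_N=0$. The rotation
$$J\lambda=(K-\lambda_{N-1},\lambda_1-\lambda_{N-1},\dots,\lambda_{N-2}-\lambda_{N-1},0)$$
permutes this set and has order $N$. Write $l_\lambda$ for the length of the orbit of $\lambda$, and put
\begin{equation}\label{wA}
w_\lambda=\left(N(N+K)^{N-1}\right)^{g-1}\prod_{i<j}\left(2\sin\frac{(\lambda_i-\lambda_j+j-i)\pi}{N+K}\right)^{2-2g},
\end{equation}
so that $\mathcal V_{SU(N)}(K,g)=\sum_\lambda w_\lambda$.

\begin{thm}[\cite{Bl}]\label{typeA}
Let $N$ be even, let $K$ be an odd multiple of $N$, and take $d=N$ in \eqref{eps}.\\
a) For all $a,b\in(\Z/N)^g$, the number
$$d^{(a,b)}_{N,K}(g)=\sum_{\lambda\in\Gamma_{N,K}}w_\lambda\prod_{\nu=1}^g\frac{\epsilon_{l_\lambda}(a_\nu,b_\nu)}{l_\lambda^2}$$
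is a non-negative integer.\\
b) These $N^{2g}$ integers add up to $\mathcal V_{SU(N)}(K,g)$.
\end{thm}

The proof of the general theorem in \cite{Bl} inserts $2g$ spectral projectors in $S^1\times\Sigma_g$ and presents this manifold by surgery on a link with $2g+1$ components. Evaluating the link takes graded Kirby colors and their sliding property, a vanishing lemma, a refined fusion rule, and a sign computation with trivalent vertices.

We need none of this. The group $H=H_1(\Sigma_g;\Z/d)$ acts up to sign on the TQFT module by operators $T_x$, and it suffices to know their traces. Every $x\in H$ is a multiple of the class of one non-separating curve. That curve may be taken to be a meridian of a handlebody, and then $T_x$ is diagonal. One orthogonality relation gives
$$\tr T_x=\sum_{\lambda\ :\ x\in l_\lambda H}w_\lambda ,$$
where $w_\lambda$ is the term of the simple object $\lambda$ in the Verlinde formula and $l_\lambda$ is the length of its orbit. The theorem is the Fourier transform of this identity. Apart from the standard properties of modular categories and their TQFT, we quote only two classical facts on surfaces: Johnson's description of spin structures, and the realization of primitive homology classes by simple curves.

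Much of this has precedents in special cases. For $SU(2)$, the action of curves and the resulting decomposition are due to Blanchet, Habegger, Masbaum and Vogel \cite[Section 7]{BHMV}, and spin TQFTs were built in \cite{BM,Bel}. The closest model for our strategy is the work of Andersen and Masbaum \cite{AM}, who deduce the $SU(2)$ ranks from a character; see \cite{Fu} for a skein version. Beauville \cite{Beau} and Oprea \cite{Op} use characters for torsion points of odd order acting on $SU(N)$ theta functions. In \cite{AM,Beau,Op} the traces come from the geometry of moduli spaces of bundles. More recently, Gr\"one and Runkel \cite{GR} recovered the case $d=2$ by gauging line defects, and \cite{BBC} extends the refined $3$-manifold invariants to non-cyclic groups. To our knowledge, the surgery argument of \cite{Bl} has remained the only proof for arbitrary $d$ and an arbitrary category. Our contribution is to replace it by the trace computation of Proposition \ref{trace}.

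Sections \ref{sspin} and \ref{scat} collect what is needed on spin structures and on modular categories. The theorem is proved in Section \ref{smain} and specialized to type A in Section \ref{sA}. Section \ref{scoh} treats twist $+1$, and Section \ref{scomp} works out an example.

\section{Spin structures modulo $d$ on a surface}\label{sspin}

Fix an even integer $d\geq2$ and a closed connected oriented surface $\Sigma$ of genus $g$. Put $H=H_1(\Sigma;\Z/d)$ and write $x\cdot y$ for the intersection form. A \emph{multicurve} is a closed oriented $1$-submanifold $\gamma\subset\Sigma$, and $\sharp\gamma$ is the number of its components. Every homology class is represented by a multicurve. The tangent vector lifts $\gamma$ to a cycle $\tilde\gamma$ in the stable oriented frame bundle $PT\Sigma$.

\begin{dfn}[\cite{Bl}]
The set $Spin(\Sigma,\Z/d)$ of \emph{spin structures modulo $d$} consists of the classes $\sigma\in H^1(PT\Sigma;\Z/d)$ which are non-zero on the fiber.
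\end{dfn}

We have $PT\Sigma\cong\Sigma\times SO$, and $H^1(SO;\Z/d)$ has exactly one non-zero element. So $Spin(\Sigma,\Z/d)$ is an affine space over $H^1(\Sigma;\Z/d)=\Hom(H,\Z/d)$.

\begin{lem}\label{quad}
The rule $q_\sigma([\gamma])=\sigma(\tilde\gamma)+\frac d2\sharp\gamma$ defines a function $q_\sigma:H\to\Z/d$, and
\begin{equation}\label{q}
q_\sigma(x+y)=q_\sigma(x)+q_\sigma(y)+\tfrac d2\,x\cdot y .
\end{equation}
For $h\in\Hom(H,\Z/d)$ one has $q_{\sigma+h}=q_\sigma+h$.
\end{lem}

\begin{proof}
For $d=2$ this is Johnson's theorem \cite{Jo}. In general, pick an ordinary spin structure $\sigma_0$ and write $\sigma=\frac d2\sigma_0+h$. The rule then gives $q_\sigma(x)=\frac d2q_{\sigma_0}(x\bmod2)+h(x)$, and all the assertions follow.
\end{proof}

Choose any symplectic basis $e_1,f_1,\dots,e_g,f_g$ of $H$, and put $a_\nu(\sigma)=q_\sigma(e_\nu)$ and $b_\nu(\sigma)=q_\sigma(f_\nu)$. By the lemma, these coordinates identify $Spin(\Sigma,\Z/d)$ with $(\Z/d)^g\times(\Z/d)^g$.

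\section{Spin modular categories and curve operators}\label{scat}

Let $\C$ be a modular category over a field $\fk$ \cite{Tu}, with unit object $\one$ and a set $\Gamma$ of representatives of the simple objects. The quantum dimensions $\la\lambda\ra$, $\lambda\in\Gamma$, are non-zero, and so is $\Delta=\sum_\lambda\la\lambda\ra^2$ (denoted by $\la\Omega\ra$ in \cite{Bl}). Let $S_{XY}=S_{YX}$ be the value of the Hopf link with colors $X$ and $Y$. Let $R$ be the fusion algebra over $\fk$, with basis $\Gamma$. We use two standard facts \cite[II.3]{Tu}, \cite[Section 3.1]{BK}.
\begin{itemize}
\item[(S1)] A meridian colored by $X$ multiplies a strand colored by $\mu\in\Gamma$ by $\chi_\mu(X)=S_{X\mu}/\la\mu\ra$, and $\chi_\mu:R\to\fk$ is an algebra homomorphism.
\item[(S2)] For $\lambda,\lambda'\in\Gamma$ one has $\sum_{\mu\in\Gamma}S_{\lambda'\mu}S_{\lambda\mu^*}=\Delta\,\delta_{\lambda'\lambda}$.
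\end{itemize}
Let $m:R\to\fk$ be the coefficient of $\one$, so that $m(X)=\dim\Hom(\one,X)$ for an object $X$. The case $\lambda=\one$ of (S2) says that
\begin{equation}\label{mult}
m=\Delta^{-1}\sum_{\mu\in\Gamma}\la\mu\ra^2\chi_\mu .
\end{equation}

After adjoining $\sqrt\Delta$ to $\fk$, the TQFT of $\C$ gives a finite-dimensional vector space $\V(\Sigma)$. Let $L$ be an oriented link diagram on $\Sigma$, for instance a multicurve. We view it as a link in $\Sigma\times[0,1]$ with the blackboard framing. Coloring all its components by $X$, we obtain an endomorphism $\phi_L(X)$ of $\V(\Sigma)$. The following properties are part of the construction \cite[Chapter IV]{Tu}, \cite[Section 4.4]{BK}.
\begin{itemize}
\item[(V1)] These operators obey the graphical calculus of $\C$. The empty link gives the identity, and stacking links composes operators. In particular $\phi_\gamma(X)^j=\phi_\gamma(X^{\otimes j})$ for a simple closed curve $\gamma$.
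\item[(V2)] If $f$ is an orientation preserving diffeomorphism of $\Sigma$, then $\phi_{f(L)}(X)$ is conjugate to $\phi_L(X)$.
\item[(V3)] Filling $\Sigma$ with a handlebody, with a strand of color $\mu_\nu$ through the $\nu$-th handle, gives
$$\V(\Sigma)=\bigoplus_{\mu_1,\dots,\mu_g\in\Gamma}\Hom(\one,\mu_1\otimes\mu_1^*\otimes\dots\otimes\mu_g\otimes\mu_g^*).$$
By (S1), if $\gamma$ is the meridian of the first handle, then $\phi_\gamma(X)$ acts on each summand as the scalar $\chi_{\mu_1}(X)$.
\end{itemize}

\begin{dfn}[\cite{Bl}]
A \emph{modulo $d$ spin modular category} is a pair $(\C,\varrho)$, where $\varrho$ is an invertible object of order $d$ with twist $\theta_\varrho=-1$.
\end{dfn}

Fix such a pair. Tensoring with $\varrho$ permutes $\Gamma$. We write $l_\lambda$ for the length of the orbit of $\lambda$, so the stabilizer of $\lambda$ in $\Z/d$ has order $d/l_\lambda$. The scalars $\chi_\mu(\varrho)$ are $d$-th roots of unity. They generate a group of order exactly $d$, since otherwise two rows of $S$ indexed by distinct powers of $\varrho$ would coincide. Hence $d$ is invertible in $\fk$, and we may fix a primitive $d$-th root of unity $\zeta\in\fk$. Note that $\zeta^{d/2}=-1$.

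The dimension $\fd=\la\varrho\ra$ satisfies $\fd^2=\la\varrho\otimes\varrho^*\ra=1$. We absorb this sign by setting
$$T(L)=\fd^{\sharp L}\phi_L(\varrho),$$
where $\sharp L$ is the number of components of the link. A \emph{band move} replaces two adjacent antiparallel arcs of a diagram by the other planar pair of oriented arcs with the same ends.

\begin{lem}\label{local}
The operator $T(L)$ is unchanged by a band move, and by the deletion of a circle bounding a disc disjoint from the rest of $L$. It changes sign when a crossing is smoothed according to the orientation.
\end{lem}

\begin{proof}
A trivial circle contributes $\fd\cdot\fd=1$. The spaces $\End(\varrho\otimes\varrho^*)$ and $\End(\varrho\otimes\varrho)$ are one-dimensional, and their identities have quantum trace $\fd^2=1$. So each of their elements is the identity multiplied by its quantum trace. That trace is $\fd$ for a cap followed by a cup, and $\theta_\varrho^{\pm1}\fd=-\fd$ for a crossing. A band move or a smoothing also changes $\sharp L$ by $\pm1$, which cancels the factor $\fd$.
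\end{proof}

\section{The decomposition theorem}\label{smain}

The next statement is a form of \cite[Proposition 3.2]{Bl}. Relations like those of Lemma \ref{local} are well known to reduce links to homology classes; compare \cite{Pr}.

\begin{pro}\label{action}
For a multicurve $\gamma$, the operator $T(\gamma)$ depends only on the class $x=[\gamma]\in H$. Denoting it by $T_x$, we have $T_0=1$ and
\begin{equation}\label{T}
T_xT_y=(-1)^{x\cdot y}\,T_{x+y}.
\end{equation}
\end{pro}

\begin{proof}
Stack two transverse multicurves and smooth all the crossings. The result is a multicurve $\gamma+\gamma'$ representing the sum of their classes, and Lemma \ref{local} gives
\begin{equation}\label{stack}
T(\gamma)T(\gamma')=(-1)^{\gamma\cdot\gamma'}\,T(\gamma+\gamma').
\end{equation}

If $F\subset\Sigma$ is a compact subsurface, then $T(\partial F)=1$. Indeed, when $F$ is built from the empty set by attaching handles, each handle changes the boundary by a trivial circle or by a band move. Now let $\gamma$ be zero in $H_1(\Sigma;\Z)$. Intersection numbers with paths from a base point define a locally constant function $f:\Sigma\setminus\gamma\to\Z$ which is larger by $1$ on the left of $\gamma$ than on its right. Then $\gamma$ is the disjoint union of the boundaries of the subsurfaces $\overline{\{f\geq k\}}$, so $T(\gamma)=1$.

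By \eqref{stack}, it follows that $T(\gamma)$ is the inverse of $T(\gamma')$ whenever $[\gamma]=-[\gamma']$ in $H_1(\Sigma;\Z)$. Hence $T(\gamma)$ depends only on the integral class of $\gamma$, and \eqref{T} holds for integral classes. Finally, integral homology is generated by simple closed curves, and for such a curve $T(\gamma)^d=\fd^d\phi_\gamma(\varrho^{\otimes d})=1$. So $T$ descends to $H$.
\end{proof}

For $\sigma\in Spin(\Sigma,\Z/d)$, let $\V(\Sigma,\sigma)$ be the space of vectors $v\in\V(\Sigma)$ such that
$$(-\fd)^{\sharp\gamma}\phi_\gamma(\varrho)\,v=\zeta^{\sigma(\tilde\gamma)}v\quad\text{for every multicurve }\gamma.$$
Equivalently, $T_xv=\zeta^{q_\sigma(x)}v$ for every $x\in H$. For $\lambda\in\Gamma$, put
$$w_\lambda=\Delta^{g-1}\la\lambda\ra^{2-2g}.$$

\begin{thm}[\cite{Bl}]\label{main}
Let $(\C,\varrho)$ be a modulo $d$ spin modular category.\\
a) The TQFT module is the direct sum
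$$\V(\Sigma)=\bigoplus_{\sigma\in Spin(\Sigma,\Z/d)}\V(\Sigma,\sigma).$$
b) With $\epsilon_l$ as in \eqref{eps}, the following equality holds in $\fk$:
$$\dim\V(\Sigma,\sigma)=\sum_{\lambda\in\Gamma}w_\lambda\prod_{\nu=1}^g\frac{\epsilon_{l_\lambda}(a_\nu(\sigma),b_\nu(\sigma))}{l_\lambda^2}.$$
\end{thm}

\begin{rems}
1. Part b) gives the dimension itself in characteristic zero, and its residue modulo $p$ in characteristic $p$. Both signs of $\fd$ are allowed.

2. Let $z\in H_1(PT\Sigma;\Z/d)$ act on $\V(\Sigma,\sigma)$ by $\zeta^{\sigma(z)}$. By a), this defines an action on $\V(\Sigma)$ in which $[\tilde\gamma]$ acts as $(-\fd)^{\sharp\gamma}\phi_\gamma(\varrho)$. The classes $[\tilde\gamma]$ generate the group, so this is the action considered in \cite{Bl}, and our summands are the same as the ones there.
\end{rems}

\begin{proof}
a) Fix $\sigma$ and set $U_x=\zeta^{-q_\sigma(x)}T_x$. The signs in \eqref{q} and \eqref{T} cancel, so $U$ is a linear representation of $H\cong(\Z/d)^{2g}$. It is therefore the direct sum of its eigenspaces, which are indexed by the characters $\zeta^h$ with $h\in\Hom(H,\Z/d)$. Since $q_{\sigma+h}=q_\sigma+h$, the eigenspace of $\zeta^h$ is $\V(\Sigma,\sigma+h)$.

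b) The average of the $U_x$ is a projector onto $\V(\Sigma,\sigma)$. We take its trace, insert Proposition \ref{trace} below, and exchange the two sums:
\begin{equation}\label{fourier}
\dim\V(\Sigma,\sigma)=\frac1{d^{2g}}\sum_{x\in H}\zeta^{-q_\sigma(x)}\tr T_x
=\sum_{\lambda\in\Gamma}\frac{w_\lambda}{d^{2g}}\sum_{x\in l_\lambda H}\zeta^{-q_\sigma(x)}.
\end{equation}
Fix $\lambda$, and let $l=l_\lambda$ and $n=d/l$. The elements of $lH$ are uniquely written $x=\sum_\nu(lu_\nu e_\nu+lv_\nu f_\nu)$ with $u_\nu,v_\nu\in\Z/n$, and \eqref{q} gives
$$q_\sigma(x)=\sum_{\nu=1}^g\left(lu_\nu a_\nu(\sigma)+lv_\nu b_\nu(\sigma)+\tfrac d2l^2u_\nu v_\nu\right).$$
So the last sum in \eqref{fourier} is a product of $g$ factors. By Lemma \ref{gauss} below, the $\nu$-th factor is $n^2\epsilon_l(a_\nu(\sigma),b_\nu(\sigma))$. As $n^2/d^2=1/l^2$, this is the stated formula.
\end{proof}

\begin{pro}\label{trace}
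For every $x\in H$,
$$\tr T_x=\sum_{\lambda\in\Gamma\ :\ x\in l_\lambda H}w_\lambda .$$
\end{pro}

\begin{proof}
If $g=0$, both sides equal $1$. Let $g\geq1$. Lift $x$ to an integral class, and write the lift as $j\geq0$ times a primitive class. A primitive class is represented by a simple closed curve $\gamma$ \cite{Sch,MP}, which is non-separating because its class is non-zero. Thus $x=j[\gamma]$, and
$$T_x=T(\gamma)^j=\fd^j\phi_\gamma(X),\qquad\text{where }X=\varrho^{\otimes j}.$$

By the classification of surfaces, an orientation preserving diffeomorphism takes $\gamma$ to the oriented meridian in (V3). So (V2) and (V3) give
$$\tr\phi_\gamma(X)=m\left(r_X\,r_\one^{\,g-1}\right),\qquad\text{where }r_X=\sum_{\mu\in\Gamma}\chi_\mu(X)\,\mu\mu^*\in R .$$
For $\lambda\in\Gamma$ the object $X\otimes\lambda$ is simple, and $\chi_\mu(X)S_{\lambda\mu}=S_{X\otimes\lambda,\mu}$ by (S1). Hence (S2) yields
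$$\chi_\lambda(r_X)=\frac1{\la\lambda\ra^2}\sum_{\mu\in\Gamma}S_{X\otimes\lambda,\mu}\,S_{\lambda\mu^*}=\frac{\Delta}{\la\lambda\ra^2}\,\delta_{X\otimes\lambda,\lambda}.$$
In particular $\chi_\lambda(r_\one)=\Delta/\la\lambda\ra^2$. Applying \eqref{mult}, we find
$$\tr T_x=\fd^j\sum_{\lambda\ :\ X\otimes\lambda\cong\lambda}w_\lambda .$$
If this sum has a term $\lambda$, then $\fd^j\la\lambda\ra=\la\lambda\ra$, so $\fd^j=1$. Finally, $X\otimes\lambda\cong\lambda$ means that $l_\lambda$ divides $j$. This is equivalent to $x\in l_\lambda H$, because $[\gamma]$ belongs to a basis of $H$ and $l_\lambda$ divides $d$.
\end{proof}

\begin{lem}\label{gauss}
If $d=ln$ and $a,b\in\Z/d$, then
$$\frac1{n^2}\sum_{u,v\in\Z/n}\zeta^{-(lua+lvb+\frac d2l^2uv)}=\epsilon_l(a,b).$$
\end{lem}

\begin{proof}
Put $\xi=\zeta^l$, which has order $n$, and $c=dl/2$. The general term is $\xi^{-u(a+cv)-vb}$. Summing over $u$ turns the left hand side into
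$$\frac1n\sum_{v\ :\ a+cv\equiv0\bmod n}\xi^{-vb}.$$
If $l$ is even, then $c\equiv0\bmod n$. The result is $1$ if $a\equiv b\equiv0\bmod n$, and $0$ otherwise.

If $l$ is odd, then $c\equiv n/2\bmod n$. The sum is empty unless $a\equiv\alpha n/2$ with $\alpha\in\{0,1\}$, and then $v$ runs over the $n/2$ residues with the parity of $\alpha$. This geometric sum vanishes unless $b\equiv\beta n/2$ with $\beta\in\{0,1\}$. In that case each of its $n/2$ terms is $(-1)^{\alpha\beta}$.
\end{proof}

\section{The formulas in type A}\label{sA}

Let $\C$ be the modular category over $\mathbb C$ obtained from $U_q\,sl(N)$ at level $K$. Its modular data are given in \cite[Theorem 3.3.20]{BK}, and read as follows. The set $\Gamma$ is $\Gamma_{N,K}$, and $\Delta^{g-1}\la\lambda\ra^{2-2g}$ is the number \eqref{wA}. With $\rho$ the half sum of the positive roots, the twists are
$$\theta_\lambda=\exp\frac{\pi\sqrt{-1}\,(\lambda,\lambda+2\rho)}{N+K}.$$
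Up to a constant factor,
$$S_{\lambda\mu}=\omega^{-|p||s|/N}\det\left(\omega^{p_is_j}\right)_{1\leq i,j\leq N}.$$
Here $p_i=\lambda_i+N-i$, $s_j=\mu_j+N-j$, the bars denote the sum of the entries, and $\omega^t=\exp(\pm2\pi\sqrt{-1}\,t/(N+K))$, with a sign depending on orientation conventions.

\begin{proof}[Proof of Theorem \ref{typeA}]
Let $\varrho=(K,0,\dots,0)=J\one$. We check the well known rule $\varrho\otimes\lambda\cong J\lambda$. The expression for $S_{\lambda\mu}$ is unchanged when a constant is added to all the $p_i$. Up to such a constant, $J$ replaces $(p_1,\dots,p_{N-1},0)$ by $(N+K,p_1,\dots,p_{N-1})$. This permutes the rows of the determinant cyclically and adds $N+K$ to $|p|$. So it multiplies $S_{\lambda\mu}$ by a factor independent of $\lambda$, and taking $\lambda=\one$ shows that the factor is $\chi_\mu(\varrho)$. Thus $\chi_\mu(J\lambda)=\chi_\mu(\varrho\otimes\lambda)$ for all $\mu$, and the rule follows because $S$ is invertible.

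In particular $\varrho$ is invertible of order $N$. Since $(\varrho,\varrho+2\rho)=K(N-1)(N+K)/N$, its twist is $(-1)^{(N-1)K/N}=-1$. Theorem \ref{main} therefore applies with $d=N$. It identifies $d_{N,K}^{(a,b)}(g)$ with the dimension of $\V(\Sigma,\sigma)$, where $\sigma$ is the spin structure with coordinates $(a,b)$. These dimensions add up to $\tr T_0=\sum_\lambda w_\lambda=\mathcal V_{SU(N)}(K,g)$.
\end{proof}

\begin{rem}
The spin formulas for the categories $PU(N,K)$ in \cite[Section 4]{Bl} are also obtained there by specializing Theorem \ref{main}, so our proof serves for them as well.
\end{rem}

\section{The cohomological case}\label{scoh}

Now let $\varrho$ be invertible of any order $d$, with $\theta_\varrho=1$. Keep the notation $\zeta$, $T$, $l_\lambda$ and $w_\lambda$. For $h\in H^1(\Sigma;\Z/d)$, let $\V(\Sigma,h)$ be the subspace on which $T(\gamma)=\zeta^{h([\gamma])}$ for every multicurve $\gamma$.

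\begin{thm}[{\cite[Theorem 5.3]{Bl}}]
The space $\V(\Sigma)$ is the direct sum of the $\V(\Sigma,h)$, and in $\fk$ one has
$$\dim\V(\Sigma,h)=\sum_{\lambda\in\Gamma\ :\ l_\lambda h=0}\frac{w_\lambda}{l_\lambda^{2g}}.$$
\end{thm}

\begin{proof}
Smoothing a crossing now preserves $T(L)$, and $\fd^d=\la\varrho^{\otimes d}\ra=1$ still holds. The proof of Proposition \ref{action} then shows that $x\mapsto T_x$ is a linear representation of $H$, which gives the direct sum. Proposition \ref{trace} holds with the same proof, hence so does \eqref{fourier} with $h$ in place of $q_\sigma$. The sum of $\zeta^{-h(x)}$ over $x\in lH$ is $(d/l)^{2g}$ if $lh=0$, and zero otherwise.
\end{proof}

\section{A sample computation}\label{scomp}

In genus one all $w_\lambda$ equal $1$, and Proposition \ref{trace} counts fixed points. Take $N=K=6$. The weights correspond to $6$-tuples of non-negative integers with sum $6$, on which $J$ acts by a cyclic shift. So $J$, $J^2$, $J^3$ and $J^6$ fix $1$, $3$, $10$ and $462$ weights. The numbers of weights with $l_\lambda=1,2,3,6$ are therefore $1$, $2$, $9$ and $450$, and
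$$d_{6,6}^{(a,b)}(1)=\epsilon_1(a,b)+\tfrac12\epsilon_2(a,b)+\epsilon_3(a,b)+\tfrac{25}2 .$$
At $(a,b)=(0,0)$, $(1,0)$, $(1,1)$ and $(3,3)$ this gives $14$, $13$, $12$ and $12$, in agreement with the table in \cite[Section 6]{Bl}.

\end{document}
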